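\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\n}{\nabla}
\newcommand{\irn}{\int_{\RN}}
\DeclareMathOperator{\dv}{div}

\title[A direct proof of the regularity of the Born-Infeld minimizer]
{A direct proof of the regularity of the electrostatic Born-Infeld minimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_\rho$ minimize the electrostatic Born-Infeld energy
\[
\irn\Big(1-\sqrt{1-|\n u|^2}\Big)\,dx-\irn\rho u\,dx,
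\]
where $N\ge3$, $\rho\in L^m(\RN)$ and $1\le m\le\frac{2N}{N+2}$.
We give a short proof that $u_\rho\in W^{2,2}_{loc}(\RN)$ when $\rho\in L^2(\RN)$, and that $u_\rho$ is a strictly spacelike $C^{1,\alpha}$ weak solution of the Euler-Lagrange equation when $\rho\in L^q(\RN)$, $q>N$. This contains the theorems of Bonheure and Iacopetti for $q>2N$, and needs no smallness assumption. The proof compares the minimizer with its own translates. It uses neither approximating problems nor the geometry of the graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Maxwell's electrostatics the field of a point charge has infinite energy. Born and Infeld \cite{BornInfeld} removed this defect by means of a Lagrangian which puts an upper bound on the strength of the field. When the bound is normalized to $1$, the potential generated by a charge density $\rho$ is found by minimizing
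\[
I_\rho(u):=\irn F(\n u)\,dx-\irn\rho u\,dx,\qquad F(p):=1-\sqrt{1-|p|^2},
\]
over the convex set
\[
\X:=D^{1,2}(\RN)\cap\{u\in C^{0,1}(\RN);\ |\n u|_\infty\le1\}.
\]
Here $N\ge 3$, $|\cdot|_q$ is the norm of $L^q(\RN)$, and $D^{1,2}(\RN)$ is the completion of $C_c^\infty(\RN)$ for the norm $|\n u|_2$. We always assume that $\rho\in L^m(\RN)$ for some $m\in[1,2_*]$, where $2_*:=\frac{2N}{N+2}$. A function of $\X$ is Lipschitz and lies in $L^{2N/(N-2)}(\RN)$, so it is bounded and vanishes at infinity. As $0\le F(p)\le|p|^2$, the energy is finite on $\X$. It has exactly one minimizer $u_\rho$ (see \cite[Proposition 2.3]{BDP}).

\begin{definition}
A function $u\in\X$ is a \emph{weak solution} of
\begin{equation}\label{BI}\tag{$\mathcal{BI}$}
-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right)=\rho\quad\text{in }\RN,
\qquad\lim_{|x|\to\infty}u(x)=0,
\end{equation}
if
\begin{equation}\label{weak}
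\irn\frac{\n u\cdot\n\psi}{\sqrt{1-|\n u|^2}}\,dx=\irn\rho\psi\,dx
\qquad\text{for every }\psi\in\X .
\end{equation}
It is \emph{strictly spacelike} if $u\in C^1(\RN)$ and $|\n u|<1$ everywhere.
\end{definition}

Since $F$ is singular on the unit sphere, it is not clear whether $u_\rho$ solves \eqref{BI}, nor how smooth it is. The difficulty is to keep $|\n u_\rho|$ away from $1$.

Locally bounded densities were treated by Bonheure, d'Avenia and Pomponio \cite{BDP}, on the basis of the theory of Bartnik and Simon \cite{BS}. For $\rho\in L^q(\RN)\cap L^m(\RN)$ with $q>2N$, Bonheure and Iacopetti \cite[Theorems 1.5 and 1.6]{BI1} proved that $u_\rho\in W^{2,2}_{loc}(\RN)$, and that $u_\rho$ is a strictly spacelike weak solution of class $C^{1,\alpha}_{loc}$ if $|\rho|_q+|\rho|_m$ is small. They mollify $\rho$, obtain smooth solutions from \cite{BS,BDP}, and estimate them through a monotonicity formula on Lorentz balls, a nonlinear Gronwall lemma and nonlinear potential estimates.

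These results have since been improved. Haarala \cite{Haa} reached $q>N$ without smallness. He proves local and global a priori estimates for the boost $(1-|\n u|^2)^{-1/2}$ of a classical solution, and constructs solutions by a fixed point argument resting on Schauder, Calder\'on-Zygmund and decay estimates. In \cite{BI2}, Bonheure and Iacopetti combined Haarala's local estimate with a sharper monotonicity formula and obtained $W^{2,q}_{loc}$ regularity. Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} proved weak solvability for locally square integrable densities by estimating the second fundamental form of approximating graphs. Recently De Filippis and Mingione \cite{DM} obtained $W^{2,2}_{loc}$ regularity for $L^2$ data. For data in the Lorentz space $L^{N,1}$ they also proved that the boost is bounded and the gradient is continuous, using monotonicity formulas and a potential theoretic form of De Giorgi's iteration.

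\medbreak

Our purpose is to give an elementary proof of the following two statements.

\begin{theorem}\label{T1}
Let $m\in[1,2_*]$ and $\rho\in L^2(\RN)\cap L^m(\RN)$. Then $|\n\partial_eu_\rho|_2\le2|\rho|_2$ for every unit vector $e$. In particular $u_\rho\in W^{2,2}_{loc}(\RN)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $q>N$, $m\in[1,2_*]$ and $\rho\in L^q(\RN)\cap L^m(\RN)$. Then $|\n u_\rho|_\infty<1$ and $u_\rho$ is a weak solution of \eqref{BI}. Moreover $u_\rho\in C^{1,\alpha}(\RN)$ for some $\alpha\in(0,1)$, so that $u_\rho$ is strictly spacelike.
\end{theorem}

Since $L^q\cap L^m\subset L^2$ when $m<2<q$, they contain Theorems 1.5 and 1.6 of \cite{BI1}. The regularity they assert is known from the works above; the contribution of this paper is the proof.

The idea is best seen in a formal computation. Differentiate \eqref{BI} in a direction $e$ and test with $f=(\partial_eu-k)_+$, where $0<k<1$. This gives
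\[
\irn D^2F(\n u)\n f\cdot\n f\,dx=-\irn\rho\,\partial_ef\,dx .
\]
On the whole space no cut-off function is needed, so only \emph{lower} bounds for $D^2F$ matter. On the set $\{\partial_eu>k\}$ these bounds improve as $k\to1$, and the singularity of $F$ becomes an advantage. The usual level set argument then leads to
\begin{equation}\label{goal}
|\n u|_\infty\le k+K(1-k)^{1+\frac1{2N}}\qquad\text{for all }k\in[\tfrac12,1),
\end{equation}
with $K$ independent of $k$. The right-hand side is less than $1$ when $k$ is close to $1$.

We truncate $\partial_eu$, rather than the boost, because the computation then has a finite difference version which makes sense for the minimizer itself. It consists in moving $u$ and a translate of $u$ towards each other, so that their gradients are replaced by their average on a suitable set. Averaging respects the constraint $|\n u|\le1$. We thus need no smooth solutions, and no regularity result for \eqref{BI} is invoked. The only elliptic estimate in the proofs of the two theorems is the linear one of De Giorgi and Nash, which gives the H\"older continuity of $\n u_\rho$ at the very end.

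The tools are classical. Difference quotients are Nirenberg's method \cite{Nir}; for second order regularity under a gradient constraint see Brezis and Stampacchia \cite{BrSt} and Cellina \cite{Cel}. Comparing a minimizer with its shifted translates is the basic device of the Hilbert-Haar theory, and the level set iteration is that of De Giorgi and Stampacchia \cite{St}. Truncated directional derivatives are used for very degenerate equations in \cite{SV,CF}. Global gradient bounds based on integrals of $\rho^2$ over level sets were obtained by Cianchi and Maz'ya \cite{CM} for operators of $p$-Laplacian type. For the Born-Infeld energy, direct competitors and quantitative convexity are used in \cite{DM} to study light segments.

\medbreak

Section \ref{S2} collects standard facts and a convexity lemma, and Section \ref{S3} contains the comparison with translates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. The Appendix is not needed for these proofs. It shows that, for $\rho\in L^{N,1}\cap L^m$, the same argument bounds the boost by a polynomial in the $L^{N,1}$ norm of $\rho$, whereas the bound in \cite[Theorem 1.12]{DM} is exponential.

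\section{Standard facts and convexity of the integrand}\label{S2}

We write $|E|$ for the Lebesgue measure of $E$, $|\cdot|_{q,E}$ for the norm of $L^q(E)$, and $H^1:=W^{1,2}(\RN)$. Given a unit vector $e$ and $h\neq0$, we set
\[
g^h(x):=g(x+he),\qquad\delta_hg:=\frac{g^h-g}{h}.
\]
We shall use the following textbook facts (see \cite{GT}, respectively Section 7.11, Lemma 7.6, the proof of Theorem 7.10, and Theorem 8.24).

\begin{itemize}
\item[(a)] If $g\in W^{1,2}_{loc}(\RN)$ and $\n g\in L^2$, then $|\delta_hg|_2\le|\partial_eg|_2$, and $\delta_hg\to\partial_eg$ in $L^2$ as $h\to0$. If $g\in L^2$ and $|\delta_hg|_2\le C$ for all $h>0$, then $\partial_e g\in L^2$ and $|\partial_eg|_2\le C$. For $g,z\in L^2$ one has $\int z\,\delta_hg=-\int g\,\delta_{-h}z$.

\item[(b)] If $g\in H^1$ and $k>0$, then $(g-k)_+\in H^1$ and $\n(g-k)_+=\mathbf 1_{\{g>k\}}\n g$ a.e.

\item[(c)] (Gagliardo-Nirenberg) If $g\in W^{1,1}(\RN)$ then, in any orthonormal coordinates,
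\[
|g|_{\frac N{N-1}}\le\prod_{i=1}^N|\partial_ig|_1^{1/N}.
\]

\item[(d)] (De Giorgi-Nash) Let $B_1\subset B_2$ be concentric balls of radii $1$ and $2$. Let $A$ be a measurable symmetric matrix field with $\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}$, and let $g\in L^q(B_2;\RN)$, $q>N$. If $z\in W^{1,2}(B_2)$ weakly solves $-\dv(A\n z)=\dv g$, then
\[
\|z\|_{C^{0,\alpha}(\overline{B_1})}\le C\big(|z|_{2,B_2}+|g|_{q,B_2}\big),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $N$, $q$, $\Lambda$.
\end{itemize}

For $a,b$ in the closed unit ball of $\RN$, the energy saved by averaging is measured by
\[
G(a,b):=4\left[F(a)+F(b)-2F\Big(\frac{a+b}2\Big)\right].
\]

\begin{lemma}\label{L}
We have $G(a,b)\ge|b-a|^2$. If in addition $a\cdot e\ge k$ and $b\cdot e\ge k$ for some $k\in(0,1)$, then $G(a,b)\ge Q_k(b-a)$, where
\[
Q_k(\xi):=\max\left\{\frac{|\xi|^2}{\lambda},\ \frac{(\xi\cdot e)^2}{\lambda^3}\right\},
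\qquad\lambda:=\sqrt{1-k^2}.
\]
\end{lemma}

\begin{proof}
Let $\xi:=b-a\ne0$. For $|p|<1$ and $v:=\sqrt{1-|p|^2}$, the matrix $D^2F(p)=v^{-1}\mathrm{Id}+v^{-3}p\otimes p$ has inverse $v(\mathrm{Id}-p\otimes p)$. Hence
\[
D^2F(p)\xi\cdot\xi\ge\frac{|\xi|^2}{v}\ge|\xi|^2,
\qquad
D^2F(p)\xi\cdot\xi\ge\frac{(\xi\cdot e)^2}{D^2F(p)^{-1}e\cdot e}
=\frac{(\xi\cdot e)^2}{v\,(1-(p\cdot e)^2)},
\]
the second bound being the Cauchy-Schwarz inequality. If $p\cdot e\ge k$, then $v^2\le1-(p\cdot e)^2\le\lambda^2$, and so $D^2F(p)\xi\cdot\xi\ge Q_k(\xi)$.

The function $\phi(t):=F(a+t\xi)$ is continuous on $[0,1]$, and smooth on $(0,1)$ because $|a+t\xi|<1$ there. If $\phi''\ge c$ on $(0,1)$, the convexity of $\phi(t)-ct^2/2$ gives $G(a,b)\ge c$. We take $c=|\xi|^2$ for the first claim and $c=Q_k(\xi)$ for the second.
\end{proof}

\section{A comparison estimate}\label{S3}

The next inequality takes the place of the differentiated equation.

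\begin{proposition}\label{P}
Let $\rho\in L^2(\RN)\cap L^m(\RN)$, $u:=u_\rho$, and let $h,k>0$. Set either
\begin{itemize}
\item[(i)] $z_h:=\delta_hu$ and $\Omega_h:=\RN$, or
\item[(ii)] $z_h:=(\delta_hu-k)_+$ and $\Omega_h:=\{\delta_hu>k\}$.
\end{itemize}
Then
\begin{equation}\label{comp}
\frac1{h^2}\int_{\Omega_h}G(\n u,\n u^h)\,dx\le-2\irn\rho\,\delta_{-h}z_h\,dx .
\end{equation}
\end{proposition}

\begin{proof}
The function $z_h$ is Lipschitz and, by (a) and (b), it lies in $H^1\subset D^{1,2}(\RN)$. Consider
\[
u+\tfrac h2z_h\qquad\text{and}\qquad u^h-\tfrac h2z_h .
\]
Almost everywhere in $\Omega_h$, both have gradient $\frac12(\n u+\n u^h)$. Almost everywhere outside $\Omega_h$, their gradients are $\n u$ and $\n u^h$ respectively. Hence both belong to $\X$. Since $u$ minimizes $I_\rho$ and, by translation, $u^h$ minimizes $I_{\rho^h}$, we have
\[
I_\rho(u)+I_{\rho^h}(u^h)\le I_\rho\big(u+\tfrac h2z_h\big)+I_{\rho^h}\big(u^h-\tfrac h2z_h\big).
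\]
After cancelling the common terms, this reads
\[
\frac14\int_{\Omega_h}G(\n u,\n u^h)\,dx\le\frac h2\irn(\rho^h-\rho)z_h\,dx
=-\frac{h^2}2\irn\rho\,\delta_{-h}z_h\,dx .\qedhere
\]
\end{proof}

\section{Square integrability of the second derivatives}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u:=u_\rho$. By Lemma \ref{L}, case (i) of Proposition \ref{P} and (a),
\[
|\delta_h\n u|_2^2\le2|\rho|_2\,|\delta_{-h}\delta_hu|_2\le2|\rho|_2\,|\delta_h\n u|_2 .
\]
The last norm is finite because $\n u\in L^2$. Therefore
\begin{equation}\label{H2}
|\delta_h\n u|_2\le2|\rho|_2\qquad\text{for all }h>0,
\end{equation}
and (a) gives the result.
\end{proof}

\section{The gradient bound, the Euler-Lagrange equation and
\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} regularity}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u:=u_\rho$. We may assume $\rho\ne0$, since otherwise $u=0$. By interpolation $\rho\in L^2$, so $\n u\in H^1$ by Theorem \ref{T1}. Fix a unit vector $e$ and, for $k>0$, set
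\[
E_k:=\{\partial_eu>k\},\qquad\mu(k):=|E_k| .
\]
The function $\mu$ is nonincreasing, it vanishes for $k\ge1$, and $\mu(k)\le k^{-2}|\n u|_2^2$. The proof has five steps.

\medbreak
\noindent\textbf{Step 1:} \emph{Let $k\in(0,1)$, $\lambda:=\sqrt{1-k^2}$ and $f:=(\partial_eu-k)_+$. Then}
\begin{equation}\label{cacc}
|\partial_ef|_2\le2\lambda^3|\rho|_{2,E_k},\qquad|\n f|_2\le2\lambda^2|\rho|_{2,E_k}.
\end{equation}

By (b), $f\in H^1$ and $\n f=\mathbf 1_{E_k}\n\partial_eu$. We let $h\to0^+$ in case (ii) of Proposition \ref{P}.

Consider first the right-hand side of \eqref{comp}. By (a), $z_h\to f$ in $L^2$, so $\delta_{-h}z_h\to\partial_ef$ in the sense of distributions. Moreover $|\delta_{-h}z_h|_2\le|\n z_h|_2\le2|\rho|_2$ by \eqref{H2}. Thus $\delta_{-h}z_h\rightharpoonup\partial_ef$ weakly in $L^2$.

For the left-hand side, we use (a) to choose a sequence $h\to0^+$ along which $\delta_hu\to\partial_eu$ and $\delta_h\n u\to\n\partial_eu$ a.e. In particular $\n u^h\to\n u$ a.e. For almost every $x\in E_k$ we then have $x\in\Omega_h$ and $\partial_eu^h(x)>k$ as soon as $h$ is small enough. At such a point Lemma \ref{L} gives
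\[
h^{-2}G(\n u,\n u^h)\ge Q_k(\delta_h\n u)\longrightarrow Q_k(\n f).
\]
Since $G\ge0$, and $\n f=0$ a.e. outside $E_k$, Fatou's lemma yields
\[
\irn Q_k(\n f)\,dx\le-2\irn\rho\,\partial_ef\,dx\le2|\rho|_{2,E_k}|\partial_ef|_2 .
\]
The integral on the left is at least $\lambda^{-3}|\partial_ef|_2^2$, which proves the first inequality in \eqref{cacc}. It is also at least $\lambda^{-1}|\n f|_2^2$. Hence $\lambda^{-1}|\n f|_2^2\le4\lambda^3|\rho|_{2,E_k}^2$, which is the second.

\medbreak
\noindent\textbf{Step 2:} \emph{Let $\gamma:=1+\frac1{2N}$. For $k\in(0,1)$ and $l>k$,}
\begin{equation}\label{level}
(l-k)\,\mu(l)\le8(1-k)^\gamma\,\mu(k)^{\frac12+\frac1N}\,|\rho|_{2,E_k}.
\end{equation}

Both $f$ and $\n f$ vanish a.e. outside $E_k$, which has finite measure, so $f\in W^{1,1}(\RN)$. Take orthonormal coordinates with $e_1=e$. By H\"older's inequality, (c) and \eqref{cacc},
\begin{align*}
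(l-k)\mu(l)\le|f|_1\le\mu(k)^{\frac1N}|f|_{\frac N{N-1}}
&\le\mu(k)^{\frac12+\frac1N}\prod_{i=1}^N|\partial_if|_2^{1/N}\\
&\le2\lambda^{2+\frac1N}\mu(k)^{\frac12+\frac1N}|\rho|_{2,E_k}.
\end{align*}
It remains to note that $\lambda^{2+\frac1N}=(1-k^2)^\gamma\le4(1-k)^\gamma$.

\medbreak
\noindent\textbf{Step 3:} \emph{We have $\theta:=|\n u|_\infty<1$.}

\smallbreak
Fix $k\in[\frac12,1)$ and set $\sigma:=\frac1N-\frac1q>0$, $M:=8(1-k)^\gamma|\rho|_q$. We apply \eqref{level} at a level $t\ge k$ and use $|\rho|_{2,E_t}\le|\rho|_q\,\mu(t)^{\frac12-\frac1q}$. This gives
\[
(l-t)\,\mu(l)\le M\mu(t)^{1+\sigma}\qquad\text{for all }l>t\ge k,
\]
the case $t\ge1$ being trivial. Define $t_0:=k$ and $t_{j+1}:=t_j+2M\mu(t_j)^\sigma$. Then $\mu(t_{j+1})\le\frac12\mu(t_j)$. Consequently, for all $j$,
\[
\mu(t_j)\le2^{-j}\mu(k)\qquad\text{and}\qquad
t_j\le T:=k+\frac{2M\mu(k)^\sigma}{1-2^{-\sigma}} .
\]
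It follows that $\mu(T)=0$. Since $\mu(k)\le4|\n u|_2^2$, we obtain
\[
\partial_eu\le k+K(1-k)^\gamma\quad\text{a.e.},
\qquad K:=\frac{16\,|\rho|_q\,(2|\n u|_2)^{2\sigma}}{1-2^{-\sigma}} .
\]
The constant $K$ depends neither on $e$ nor on $k$. Letting $e$ run through a countable dense subset of the unit sphere, we get \eqref{goal}. The claim follows by choosing $k$ with $K(1-k)^{\frac1{2N}}<1$.

\medbreak
\noindent\textbf{Step 4:} \emph{The function $u$ is a weak solution of \eqref{BI}.}

\smallbreak
Let $\psi\in\X$ and $|t|\le\frac{1-\theta}2$. Then $|\n(u+t\psi)|\le\frac{1+\theta}2<1$ a.e., so $u+t\psi\in\X$ and
\[
\Big|\frac{d}{dt}F(\n u+t\n\psi)\Big|\le C(\theta)\,(|\n u|+|\n\psi|)\,|\n\psi|\in L^1(\RN).
\]
We may therefore differentiate $t\mapsto I_\rho(u+t\psi)$ under the integral sign. The derivative vanishes at the minimum point $t=0$, and this is \eqref{weak}.

\medbreak
\noindent\textbf{Step 5:} \emph{We have $u\in C^{1,\alpha}(\RN)$ for some $\alpha\in(0,1)$.}

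\smallbreak
By Step 3 the matrix $A:=D^2F(\n u)$ satisfies $\mathrm{Id}\le A\le(1-\theta^2)^{-3/2}\,\mathrm{Id}$. Since $\n u\in H^1$ and $F$ is smooth near $\{|p|\le\theta\}$, the chain rule gives $\partial_i\big(DF(\n u)\big)=A\n\partial_iu$. Given $\varphi\in C_c^\infty(\RN)$, we use a small multiple of $\partial_i\varphi$ as test function in \eqref{weak} and integrate by parts:
\[
\irn A\n\partial_iu\cdot\n\varphi\,dx=-\irn\rho\,\partial_i\varphi\,dx .
\]
Thus (d) applies to $z=\partial_iu$ and $g=\rho e_i$. It bounds the $C^{0,\alpha}$ norm of $\partial_iu$ on every unit ball by $C(|\n u|_2+|\rho|_q)$. Hence $u\in C^{1,\alpha}(\RN)$ and $|\n u|\le\theta<1$ everywhere.
\end{proof}

\begin{remark}
The $W^{2,q}_{loc}$ regularity proved in \cite{BI2} for $N<q<\infty$ now follows from linear theory. Indeed, a $W^{2,2}_{loc}$ strong solution of a uniformly elliptic equation $-\sum_{i,j}A_{ij}\partial_{ij}u=\rho$, with continuous coefficients and $\rho\in L^q$, belongs to $W^{2,q}_{loc}$ (see \cite[Lemma 9.16]{GT}). On the other hand, our argument is global. It does not address \cite[Conjecture 1.4]{BI1}, where $\rho$ is only locally in $L^q$.
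\end{remark}

\appendix
\section{A polynomial bound for the boost}

Let $\rho^*$ be the decreasing rearrangement of $|\rho|$. The Lorentz space $L^{N,1}(\RN)\subset L^N(\RN)$ consists of the functions for which $|\rho|_{N,1}:=\int_0^\infty s^{\frac1N-1}\rho^*(s)\,ds$ is finite.

\begin{theorem}
Let $m\in[1,2_*]$ and $\rho\in L^{N,1}(\RN)\cap L^m(\RN)$. Then $u_\rho$ is a weak solution of \eqref{BI} and, for a constant $C$ depending only on $N$,
\[
\frac1{\sqrt{1-|\n u_\rho|_\infty^2}}\le\big(1+C|\rho|_{N,1}\big)^N .
\]
\end{theorem}

\begin{proof}
We assume $\rho\neq0$ and keep the notation of Section \ref{S5}. Steps 1 and 2 only use $\rho\in L^2\cap L^m$, so \eqref{level} holds. For $j\in\mathbb Z$ set
\[
d_j:=2^{j(\frac1N-\frac12)}\sum_{i<j}2^{i/2}\rho^*(2^i)>0,
\qquad L:=16\sum_{j\in\mathbb Z}d_j .
\]
Exchanging the sums, and using $N>2$ and the monotonicity of $\rho^*$, we find
\[
L=\frac{16}{2^{\frac12-\frac1N}-1}\sum_{i\in\mathbb Z}2^{i/N}\rho^*(2^i)
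\le\frac{32}{2^{\frac12-\frac1N}-1}\,|\rho|_{N,1}.
\]
Fix $k\in(0,1)$. If $t\ge k$ and $\mu(t)\le2^j$, then
\[
|\rho|_{2,E_t}\le\Big(\int_0^{2^j}\rho^*(s)^2\,ds\Big)^{1/2}\le\sum_{i<j}2^{i/2}\rho^*(2^i).
\]
By \eqref{level}, $(l-t)\mu(l)\le8(1-k)^\gamma2^jd_j$ for all $l>t$, and therefore
\[
\mu\big(t+16(1-k)^\gamma d_j\big)\le2^{j-1}.
\]
We start from $t=k$ and from any $j$ with $\mu(k)\le2^j$, and iterate. This gives $\mu(k+L(1-k)^\gamma)=0$. As $e$ is arbitrary, $\theta=|\n u_\rho|_\infty\le k+L(1-k)^\gamma$. The choice $1-k=(1+2L)^{-2N}$ yields
\[
1-\theta^2\ge1-\theta\ge\frac{1+L}{(1+2L)^{2N+1}}\ge(1+4L)^{-2N},
\]
because $(1+2L)^2\le(1+L)(1+4L)$. This proves the bound, and Step 4 then applies without change.
\end{proof}

\end{document}
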